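\documentclass[reqno,tbtags,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\Gal}{\mathop{\mathrm{Gal}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{quest}{Question}[section]

\title{Galois groups of volumes of polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Sabitov and Gaifullin, the volume of a simplicial polyhedron in $\R^n$, $n\ge3$, is an algebraic function of its edge lengths. We find the Galois group of this function for all strongly connected oriented pseudomanifolds. It is a direct product over the prime connected summands. A $2$-sphere with at least six vertices contributes a Weyl group of type~$D$, and every other summand contributes a group of order~$2$. Thus the volume bounded by a triangulated $2$-sphere is given by a formula in radicals if and only if the sphere is stacked. We deduce that the volume of a compact simple convex polyhedron in the $3$-dimensional Lobachevsky space or sphere is representable by quadratures in terms of its dihedral angles if and only if the polyhedron is an iterated truncation of a tetrahedron.
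\end{abstract}

\maketitle

\section{Introduction}

The formulae of Heron and of Cayley and Menger give the volume of a simplex as the square root of a polynomial in its edge lengths. I.\,Kh.~Sabitov~\cite{Sab96} discovered that the volume of every simplicial polyhedron in~$\R^3$ satisfies an algebraic equation whose coefficients are determined by the combinatorial type and the edge lengths. In this paper we find the Galois group of this equation in all dimensions, and so decide when it can be solved. We begin with the definitions.

\begin{defin}[Polyhedron]
Let $n\ge 3$. By a \textit{pseudomanifold} we mean a finite pure $(n-1)$-dimensional simplicial complex~$K$ with the following properties. Each $(n-2)$-simplex (\textit{ridge}) lies in exactly two $(n-1)$-simplices (\textit{facets}). The facets are coherently oriented. Finally, $K$ is \textit{strongly connected}: any two facets can be joined by a chain of facets in which neighbours share a ridge. A \textit{polyhedron}~$P$ of combinatorial type~$K$ assigns a point~$x_v$ of~$\R^n$ or~$\C^n$ to each vertex~$v$ of~$K$. Self-intersections and degenerations are allowed.
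\end{defin}

The squared edge lengths and the generalized volume of~$P$ are
$$
l_{uv}=(x_u-x_v,x_u-x_v),\qquad V_K=\frac1{n!}\sum_{[v_1\ldots v_n]}\det(x_{v_1},\ldots,x_{v_n}),
$$
where the sum runs over the positively oriented facets. The scalar product in~$\C^n$ is the standard bilinear one, and isometries are understood accordingly. We regard $l_{uv}$ and~$V_K$ as polynomials in the coordinates of the vertices, and write $l$ for the collection of all~$l_{uv}$ such that $[uv]$ is an edge.

\begin{theorem}[I.\,Kh.~Sabitov~\cite{Sab96} for $n=3$, A.\,A.~Gaifullin~\cite{Gai11,Gai12} for $n\ge4$]\label{th_Sab}
For each~$K$ there is a polynomial $Q(V,l)$ with rational coefficients, monic in~$V$, such that $Q(V_K,l)=0$.
\end{theorem}

Such a $Q$ is called a \textit{Sabitov polynomial}. Let $F_K$ be the field generated over~$\C$ by the squared edge lengths. Let $M_K\supset F_K$ be the field of all rational functions of the coordinates that are invariant under orientation-preserving isometries. We denote by~$G(K)$ the Galois group of the minimal polynomial of~$V_K$ over~$F_K$. If $K$ is a $2$-sphere, then the~$l_{uv}$ are algebraically independent, and this minimal polynomial is the Sabitov polynomial of least degree (see~\cite{AS99}).

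Fedorchuk and Pak~\cite{FP05} estimated the degrees of such polynomials. Varfolomeev~\cite{Var04} found the Galois group of the analogous equation for the area of an inscribed pentagon. For frameworks in the plane, Owen and Power~\cite{OP07} proved that generic $3$-connected planar Laman graphs are not solvable by radicals. Makhul, Schicho, and Warren~\cite{MSW} computed the Galois groups of the graphs built by adding vertices of degree two. To our knowledge, the groups~$G(K)$ have not been determined. To describe them we need one more notion.

\begin{defin}[Connected sum]
Suppose that the only common vertices of pseudomanifolds $K_1$ and~$K_2$ are those of a common facet~$\sigma$, which they orient oppositely. Deleting the interior of~$\sigma$ from $K_1\cup K_2$ gives the \textit{connected sum} $K_1\#K_2$. A pseudomanifold is \textit{prime} if it is not a connected sum. It is \textit{stacked} if it is an iterated connected sum of boundaries of simplices. The term \textit{prime sphere} is reserved for a prime triangulation of the $2$-sphere other than the boundary of the tetrahedron.
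\end{defin}

Every pseudomanifold is an iterated connected sum of prime ones. The prime spheres are the triangulated $2$-spheres with at least six vertices in which every cycle of three edges bounds a face. Their graphs are $4$-connected. The octahedron and the icosahedron are examples.

For a triangulated $2$-sphere~$K$ with $m$ vertices, let $r=r(K)$ be the number of polyhedra in~$\C^3$ with given generic squared edge lengths, counted up to isometry. The octahedron has $r=8$ (see~\cite{EM99,BES20}), and Dewar, Nixon, and Smith~\cite{DNS26} proved that always $r\ge2^{m-4}$. Hence $r\ge8$ for every prime sphere. Since a reflection changes the sign of the volume, the volumes of these polyhedra form $r$ pairs $\pm V_1,\ldots,\pm V_r$. Recall that the Weyl group~$W(D_r)$ consists of the signed permutations of $r$ symbols with an even number of sign changes. Its order is $2^{r-1}r!$.

Our main result is the following.

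\begin{theorem}\label{th_sphere}
Let $K$ be a prime sphere. Then $G(K)$ is the group~$W(D_r)$, acting in the standard way on $\pm V_1,\ldots,\pm V_r$. Besides, $M_K=F_K(V_K)$.
\end{theorem}

In particular, $V_1^2,\ldots,V_r^2$ are permuted by the full symmetric group. On the other hand, $V_1\cdots V_r$ is a polynomial in~$l$. So the constant term of the least Sabitov polynomial is a perfect square up to a numerical factor.

\begin{theorem}\label{th_general}
Let $n\ge3$, and let $K$ be a connected sum of prime pseudomanifolds $K_1,\ldots,K_s$. Then $M_K=F_K(V_K)$ and
$$
G(K)\cong G(K_1)\times\cdots\times G(K_s).
$$
Here $G(K_j)\cong W(D_{r(K_j)})$ if $K_j$ is a prime sphere, and $G(K_j)\cong\Z_2$ otherwise.
\end{theorem}

The group $W(D_r)$ is not solvable for $r\ge5$, and $V_K=\sum V_{K_j}$. This gives the complete list of the pseudomanifolds for which a Heron formula exists.

\begin{cor}\label{cor_rad}
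The volume~$V_K$ can be expressed by radicals in terms of the edge lengths if and only if none of the~$K_j$ is a prime sphere. In this case
$$
V_K=\pm\sqrt{f_1}\pm\cdots\pm\sqrt{f_s},\qquad f_j\in F_K.
$$
The condition always holds if $n\ge4$. For a triangulated $2$-sphere it holds if and only if the sphere is stacked.
\end{cor}

In the Lobachevsky space~$\Lambda^3$ and in the sphere~$S^3$ the volume is a transcendental function. For a tetrahedron it can be written by means of radicals, elementary functions, and the dilogarithm~\cite{CK99,MY05}. The following classical notion (see~\cite{Kho14}) covers all formulae of this kind.

\begin{defin}\label{def_quad}
A germ of an analytic function of $z=(z_1,\ldots,z_E)$ is \textit{representable by quadratures} if it belongs to the last member of a tower $\C(z)=\CF_0\subset\cdots\subset\CF_k$ of fields of meromorphic germs of the following kind: $\CF_{j+1}=\CF_j(y)$, and either all first partial derivatives of~$y$ or all those of~$\log y$ lie in~$\CF_j$.
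\end{defin}

\begin{theorem}\label{th_nonE}
Let $K$ be a triangulated $2$-sphere. In~$\Lambda^3$ or in~$S^3$, consider the following functions near a generic polyhedron:
\begin{itemize}
\item[(i)] the volume of a convex simplicial polyhedron with boundary~$K$, as a function of its edge lengths;
\item[(ii)] the volume of a compact convex simple polyhedron dual to~$K$, as a function of its dihedral angles.
\end{itemize}
Each of them is representable by quadratures if and only if $K$ is stacked.
\end{theorem}

The simple polyhedra dual to stacked spheres are those obtained, combinatorially, from a tetrahedron by successive truncations of vertices. Thus the dilogarithm formulae for a tetrahedron have no analogue for a general non-Euclidean cube or dodecahedron.

\begin{remark}
The main work lies in Theorem~\ref{th_sphere}. For the remaining prime summands in Theorem~\ref{th_general}, the group is read off from the global rigidity theorem of Cruickshank, Jackson, and Tanigawa~\cite{CJT}. The denominators of the~$f_j$ may vanish for special edge lengths, so Corollary~\ref{cor_rad} does not replace Theorem~\ref{th_Sab}. We do not treat the more general cycle polyhedra of~\cite{Gai11}; see Question~\ref{q_cycles}.
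\end{remark}

\section{Pure conditions}\label{s_pure}

Let $H$ be a graph with $m\ge4$ vertices and $3m-6$ edges, and let $P=(x_v)\in\C^{3m}$. To any two vertices we assign the linear function
$$
\rho_{uv}(\dot x)=(x_u-x_v,\dot x_u-\dot x_v),\qquad\dot x\in\C^{3m}.
$$
The functions corresponding to the edges are the rows of the \textit{rigidity matrix}~$R_H(P)$, which is half the Jacobi matrix of~$l$. Elements of its kernel are called \textit{infinitesimal flexes}. Among them are the \textit{trivial} flexes $\dot x_v=\xi(x_v)$, where $\xi(z)=\alpha\times z+\beta$ is a Killing field. They are spanned by the columns of a $3m\times6$ matrix~$T(P)$, which has rank~$6$ unless all the points are collinear.

A \textit{stress} is a linear relation $\sum\omega_{uv}\rho_{uv}=0$ among the rows. Equivalently, $\sum_w\omega_{vw}(x_w-x_v)=0$ for each vertex~$v$. Its \textit{stress form} is the quadratic form
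$$
\Omega(h)=\sum_{[uv]\in H}\omega_{uv}(h_u-h_v)^2,\qquad h\in\C^m.
$$
The kernel of~$\Omega$ contains the constant vectors and the three vectors of coordinates of~$P$. A \textit{bracket} is a determinant $\langle abcd\rangle=\det(x_b-x_a,x_c-x_a,x_d-x_a)$.

\begin{theorem}[White and Whiteley~\cite{WW83}]\label{th_WW}
There is a polynomial~$C_H(P)$, called the pure condition of~$H$, such that each maximal minor of~$R_H$ equals $\pm C_H$ times the complementary maximal minor of~$T$. It is a linear combination of products of $m-3$ brackets, and every vertex~$v$ occurs exactly $\deg v-2$ times in each product.
\end{theorem}

Write $C_H$ in homogeneous coordinates of the vertices. If it is nonzero, then each of its factors is $\mathrm{SL}_4$-invariant and homogeneous in every vertex. Hence each factor is again a polynomial in brackets, and its degree in~$x_v$ equals the number of occurrences of~$v$. In particular, the degree of~$C_H$ in~$x_v$ is $\deg v-2$, and a factor depending on only four vertices is proportional to a power of their bracket. The set $\{C_H=0\}$ is invariant under affine transformations.

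\begin{theorem}[Dehn, Alexandrov; see~\cite{Whi84}]\label{th_DA}
Let $H$ consist of the edges of a convex polytope in~$\R^3$ and of diagonals triangulating its faces. Then all infinitesimal flexes of this framework are trivial, so $C_H$ does not vanish at it.
\end{theorem}

By the Steinitz theorem, every $3$-connected planar graph is the graph of a convex polytope. Hence $C_K\ne0$ for every triangulated $2$-sphere~$K$.

\section{Scheme of the proof}\label{s_scheme}

In Sections~\ref{s_scheme}--\ref{s_pi1}, $K$ is a prime sphere with $m$ vertices and $E=3m-6$ edges.

Choose a \textit{base face} $[v_1v_2v_3]$. Put $f_1=x_{v_2}-x_{v_1}$ and $f_2=x_{v_3}-x_{v_1}$. The Gram matrix~$\Gamma$ of these vectors is a linear function of~$l$. If $\det\Gamma\ne0$, then $f_1$, $f_2$, $f_1\times f_2$ form a basis with Gram matrix $B=\mathrm{diag}(\Gamma,\det\Gamma)$. Let $y_v\in\C^3$ be the coordinate vector of $x_v-x_{v_1}$ in this basis. The matrix~$\Gamma$ and the vectors~$y_v$, $v\ne v_1,v_2,v_3$, determine~$P$ up to an orientation-preserving isometry. They are subject only to the condition $\det\Gamma\ne0$. So they are coordinates on a smooth irreducible variety~$X$ of dimension~$E$, and $\C(X)=M_K$.

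The squared edge lengths give a morphism $\pi\colon X\to\C^E$. Mirror symmetry gives an involution~$\iota$ of~$X$ such that $\pi\iota=\pi$. It changes the sign of the third coordinate of every~$y_v$.

Near any point we obtain local coordinates on~$X$ by freezing six coordinates of~$\C^{3m}$ for which the minor of~$T$ is nonzero. By Theorem~\ref{th_WW}, the Jacobian of~$\pi$ is locally $C_K$ times a nowhere vanishing function. Thus $\pi$ is generically finite, of degree~$2r$.

For a simple cycle with edges $e_1,\ldots,e_k$, consider the product
$$
\prod\left(\sqrt{l_{e_1}}\pm\sqrt{l_{e_2}}\pm\cdots\pm\sqrt{l_{e_k}}\,\right)
$$
over all choices of signs. It is a homogeneous polynomial in~$l$, divisible by none of the variables. Let $\Sigma\subset\C^E$ be the union of the zero sets of these polynomials over all simple cycles of~$K$. Put $U=\C^E\setminus\Sigma$ and $X_U=\pi^{-1}(U)$. By Heron's formula, all faces have nondegenerate Gram matrices over~$U$. Hence $X_U$ does not depend on the base face.

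Label the points of a generic fibre of~$\pi$ by $\pm\e_1,\ldots,\pm\e_r$ so that $\iota$ acts as~$-1$. The monodromy group~$G$ of~$\pi$ commutes with~$\iota$, so it consists of signed permutations. By a \textit{reflection} we mean a permutation $(a\ b)(-a\ {-b})$ with $b\ne\pm a$. By a \textit{meridian} of an irreducible hypersurface we mean a loop that goes once around it near a generic point. The proof rests on four lemmas.

\begin{lem}\label{l_finite}
The morphism $\pi\colon X_U\to U$ is finite.
\end{lem}

\begin{lem}\label{l_even}
The monodromy along a meridian of any component of~$\Sigma$ belongs to~$W(D_r)$.
\end{lem}

\begin{lem}\label{l_fold}
The branch locus $\Delta\subset U$ of $\pi\colon X_U\to U$ is an irreducible hypersurface. The monodromy along a meridian of~$\Delta$ is a reflection.
\end{lem}

\begin{lem}\label{l_pi1}
The homomorphism $\pi_*\colon\pi_1(X_U)\to\pi_1(U)$ is surjective.
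\end{lem}

\begin{proof}[Proof of Theorem~\ref{th_sphere}]
The group $\Pi=\pi_1(U\setminus\Delta)$ is generated by the meridians of~$\Delta$ and of the components of~$\Sigma$. By Lemmas~\ref{l_even} and~\ref{l_fold}, we have $G\subset W(D_r)$.

Let $\Pi_0$ be the kernel of the epimorphism $\Pi\to\pi_1(U)$. It is generated by the meridians of~$\Delta$. The stabilizer of a point of the fibre is $\Pi_1=\pi_1(X_U\setminus\pi^{-1}(\Delta))$. Since $X_U$ is smooth, $\Pi_1$ maps onto~$\pi_1(X_U)$, and hence onto~$\pi_1(U)$ by Lemma~\ref{l_pi1}. Therefore $\Pi=\Pi_0\Pi_1$. So the image~$G_0$ of~$\Pi_0$ in~$G$ is transitive on the $2r$ points and is generated by reflections.

Join $i$ to~$j$ whenever a reflection in~$G_0$ takes $\e_i$ to~$\pm\e_j$. This graph is connected. After changing the signs of some labels, we may assume that the reflections along a spanning tree are ordinary transpositions. They generate the symmetric group~$S_r$, which is not transitive on the $2r$ points. Hence $G_0$ also contains a reflection taking some~$\e_i$ to~$-\e_j$. Together with~$S_r$ it generates~$W(D_r)$. Thus
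\begin{equation}\label{eq_G}
G=G_0=W(D_r).
\end{equation}

The monodromy group is the Galois group of the normal closure of $M_K/F_K$, see~\cite{Har79}. It remains to check that the $2r$ branches $\pm V_i$ of~$V_K$ are distinct. They are nonzero. Suppose that $V_i=\pm V_j$ for some $i\ne j$. Apply the element of~$G$ that changes the signs of~$\e_i$ and of some~$\e_k$ with $k\ne i,j$. We get $V_i=-V_i$, a contradiction.
\end{proof}

\section{Proof of Lemmas~\ref{l_finite} and~\ref{l_even}}\label{s_inf}

We compactify the fibres of~$\pi$ by homogenizing the sphere equations of~\cite{BES20}. Replace $y_v$ with the point $(t_v:y_v:s_v)=(1:y_v:B(y_v,y_v))$ of~$\mathbb{P}^4$. The fibre over~$l$ is then the part $\prod t_v\ne0$ of the solution set of the system
\begin{equation}\label{eq_sys}
B(y_v,y_v)=t_vs_v,\qquad t_us_v+s_ut_v-2B(y_u,y_v)=l_{uv}t_ut_v,\quad[uv]\in K.
\end{equation}
Here the three base vertices have $t=1$ and fixed~$y$. These equations define a variety $\overline X\supset X$ that is proper over the set $\{\det\Gamma\ne0\}\subset\C^E$. The involution~$\iota$ extends to it. For a point of~$\overline X$, call a vertex~$v$ \textit{infinite} if $t_v=0$ and \textit{finite} otherwise. For finite vertices we take $t_v=1$.

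The next lemma follows the idea of the zero-sum cycles of Gallet, Grasegger, Legersk\'y, and Schicho~\cite{GGLS}.

\begin{lem}\label{l_strip}
For each point of $\overline X\setminus X$ there exist an infinite vertex~$u$ and a simple cycle~$\gamma$ on finite vertices such that $y_u\ne0$, $B(y_u,y_u)=0$, and $B(y_u,y_v-y_w)=0$ for all edges $[vw]$ of~$\gamma$.
\end{lem}

\begin{proof}
Call an edge or a face \textit{mixed} if it has both finite and infinite vertices. Let $[uv]$ be a mixed edge with $u$ infinite. Then~\eqref{eq_sys} gives $B(y_u,y_u)=0$ and $s_u=2B(y_u,y_v)$. Hence $y_u\ne0$. Assign to this edge the plane $\{z:2B(y_u,z)=s_u\}$, which contains~$y_v$.

A mixed face has exactly two mixed edges, and their planes coincide. This is clear if the two edges share the infinite vertex. Otherwise they are $[uv]$ and~$[u'v]$, and the equation of the edge~$[uu']$ reads $B(y_u,y_{u'})=0$. Two orthogonal isotropic vectors in~$\C^3$ are proportional. So the two planes are parallel, and both contain~$y_v$.

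Each mixed edge lies in two mixed faces. Hence the mixed faces form closed strips, and the plane is constant along each strip. Going around a strip, the finite endpoints of its mixed edges trace a closed walk in this plane. The walk makes one step for each face of the strip that has two finite vertices.

The base face has no infinite vertices, while some other face does. So some edge~$e$ separates a face with no infinite vertices from a mixed face. The walk of the strip through this mixed face traverses~$e$ exactly once. Therefore it contains a simple cycle.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_finite}]
Take a point of $\overline X\setminus X$ over~$l$, and let $u$ and~$\gamma$ be as in Lemma~\ref{l_strip}. On the plane~$y_u^\perp$ the form~$B$ has rank one, so $B(z,z)=h(z)^2$ for a linear function~$h$. The values of~$h$ on the consecutive edge vectors of~$\gamma$ are square roots of the corresponding~$l_e$, and their sum is zero. Thus $l\in\Sigma$. Hence $X$ coincides with~$\overline X$ over~$U$. So $X_U\to U$ is both proper and affine, that is, finite.
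\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_even}]
Let $\lambda$ be a generic point of a component of~$\Sigma$. All its coordinates are nonzero. Different faces give different irreducible hypersurfaces $\det\Gamma=0$, so we can choose the base face with $\det\Gamma\ne0$ at~$\lambda$.

We claim that $\iota$ has no fixed points in the fibre of~$\overline X$ over~$\lambda$. The point $(0:(0,0,1):0)$ does not satisfy the first equation in~\eqref{eq_sys}. Hence at a fixed point all~$y_v$ lie in the plane of the base face, on which $B$ is nondegenerate. The fixed points in~$X$ form a set of dimension $2m-3<E-1$, so its image misses~$\lambda$. At a fixed point in $\overline X\setminus X$, the edge vectors of the cycle~$\gamma$ are orthogonal to the isotropic vector~$y_u$ within a nondegenerate plane. So they are proportional to~$y_u$ and have zero squared lengths, which is impossible. The claim follows.

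Take a small punctured disc around~$\lambda$ in a generic line. The components of its preimage in~$X$ correspond to the cycles of the monodromy permutation. Each component is a branch of an algebraic curve and has a single limit point in the fibre of~$\overline X$ over~$\lambda$. By the claim, no component is preserved by~$\iota$. Choosing one component from each pair, we obtain an invariant subset of the fibre that contains exactly one of $\pm\e_i$ for every~$i$. So the monodromy is conjugate, by sign changes, to an ordinary permutation. Hence it belongs to~$W(D_r)$.
\end{proof}

\section{Proof of Lemma~\ref{l_fold}}\label{s_fold}

We study the hypersurface $D=D_K=\{C_K=0\}\subset\C^{3m}$ by induction on~$m$. The combinatorial lemma behind the induction is known (cf.~\cite{LN16}); we include a proof.

\begin{lem}\label{l_contr}
A prime sphere other than the octahedron has an edge whose contraction gives a prime sphere.
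\end{lem}

\begin{proof}
The endpoints of any edge have exactly two common neighbours, so its contraction gives a triangulated sphere. This sphere can have a non-facial cycle of length three only if the edge lies on a \textit{square}, by which we mean a cycle of length four without chords. Assume that every edge lies on a square.

Choose a square $w_1w_2w_3w_4$ and a disc~$A$ bounded by it with the least possible number of interior vertices. Since there are no chords, $w_1$ has a neighbour~$z$ inside~$A$. By minimality, a square through $[zw_1]$ has a vertex~$z'$ outside~$A$. This square must be $zw_1z'w_3$. The cycles $w_1zw_3w_2$ and $w_1zw_3w_4$ bound smaller discs, so they have chords. Thus $z$ is adjacent to all~$w_i$.

The same argument for the edge~$[zw_2]$ gives a vertex~$z''$ outside~$A$ adjacent to $w_2$ and~$w_4$. The paths $w_1z'w_3$ and $w_2z''w_4$ must meet, so $z'=z''$. Since all triangles are faces, $K$ is the octahedron.
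\end{proof}

Let $[uv]$ be such an edge, and let $a$ and~$b$ be the common neighbours of $u$ and~$v$. They are not adjacent. Let $K'$ be obtained by contracting $u$ into~$v$. For a polyhedron~$P'$ of type~$K'$ and a vector $d\in\C^3$, let $P_\varepsilon$ be the polyhedron of type~$K$ obtained from~$P'$ by adding the point $x_u=x_v+\varepsilon d$. This is Whiteley's vertex splitting~\cite{Whi90}. Put $\delta=\det(d,x_a-x_v,x_b-x_v)$.

Let $R(\varepsilon)$ be the matrix $R_K(P_\varepsilon)$ with the row~$\rho_{uv}$ divided by~$\varepsilon$. Replace the variable~$\dot x_u$ by $\eta=\dot x_u-\dot x_v$. In~$R(0)$, the row of~$[uv]$ and the differences $\rho_{ua}-\rho_{va}$ and $\rho_{ub}-\rho_{vb}$ are
$$
(d,\eta),\qquad(x_v-x_a,\eta),\qquad(x_v-x_b,\eta).
$$
For $\eta=0$, the rows of the edges other than $[uv]$, $[ua]$, $[ub]$ form the matrix~$R_{K'}(P')$. So $R(0)$ is equivalent to a block triangular matrix. Deleting six columns that belong to three vertices other than $u$ and~$v$, we get
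\begin{equation}\label{eq_split}
C_K(P_\varepsilon)=\pm\varepsilon\,\delta\,C_{K'}(P')+O(\varepsilon^2).
\end{equation}

\begin{lem}\label{l_irr}
The pure condition of a prime sphere is irreducible.
\end{lem}

\begin{proof}
First, the bracket of the four vertices of two adjacent faces does not divide~$C_K$. Indeed, deleting their common edge leaves a $3$-connected planar graph. Realize it as a convex polytope. The four vertices become coplanar, but $C_K\ne0$ by Theorem~\ref{th_DA}.

For the octahedron, $C_K$ is cubic in brackets. If it were reducible, it would be divisible by a single bracket. Any four vertices either span two adjacent faces or form an equator. The bracket of an equator vanishes for the regular octahedron, where $C_K\ne0$. So $C_K$ is irreducible.

For any other prime sphere, choose $K'$ as above and suppose that $C_K=F_1F_2$. By~\eqref{eq_split} and the inductive assumption, we may assume that $C_{K'}$ divides the lowest nonzero coefficient of $F_1(P_\varepsilon)$ with respect to~$\varepsilon$. A vertex $w\ne u,v,a,b$ has the same degree in~$K$ and in~$K'$. So the degree of~$F_1$ in~$x_w$ is at least $\deg w-2$, and $F_2$ does not depend on~$x_w$. Hence $F_2$ is proportional to a power of~$\langle uvab\rangle$. By the first paragraph, $F_2$ is a constant.
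\end{proof}

Thus at a generic point $P\in D$ no four vertices are coplanar and $dC_K\ne0$. If the rank of~$R_K(P)$ were less than $E-1$, all its maximal minors would vanish to the second order. So the rank is $E-1$, and $P$ has a unique nonzero stress up to a factor.

\begin{lem}\label{l_diag}
Let $a$ and~$b$ be non-adjacent vertices of a prime sphere~$K$. At a generic point of~$D$, the function~$\rho_{ab}$ is not a linear combination of the rows of~$R_K$.
\end{lem}

\begin{proof}
At a generic point of~$\C^{3m}$, the rows of~$R_K$ form a basis of the annihilator of the trivial flexes, and $\rho_{ab}$ is a nonzero element of this annihilator. So we can replace some edge~$e$ by~$[ab]$ and obtain a graph~$H$ with $C_H\ne0$. The edge~$e$ has an endpoint $w\ne a,b$, and $C_H$ has smaller degree in~$x_w$ than~$C_K$. Hence $C_K$ does not divide~$C_H$. So at a generic point of~$D$ the matrix~$R_H$ has rank~$E$, while $R_K$ has rank $E-1$.
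\end{proof}

The next proof uses the method by which stresses of maximal rank are carried through a vertex splitting in global rigidity theory, cf.~\cite{JT19}.

\begin{lem}\label{l_rank}
At a generic point of~$D$, the stress form has rank $m-4$.
\end{lem}

\begin{proof}
The rank is at most $m-4$. Since $D$ is irreducible, it suffices to find one point of~$D$ with a one-dimensional space of stresses and with a stress form of rank at least $m-4$.

For the octahedron, the automorphism group is transitive on edges. So the stress at a generic point of~$D$ is nonzero on all edges. If its matrix had rank one, then it would have no zero entries at all. But its entries at pairs of opposite vertices are zero. So the rank is~$2$.

For the inductive step, take a generic point $P'\in D_{K'}$ and a vector~$d$ with $\delta\ne0$. By~\eqref{eq_split} and the implicit function theorem, we can let $P'$ vary holomorphically with~$\varepsilon$ so that $P_\varepsilon\in D_K$ for all small~$\varepsilon$. The matrix~$R(0)$ has rank $E-1$. Hence so does~$R(\varepsilon)$, and the relation among its rows is given by a nonzero holomorphic vector~$\mu(\varepsilon)$. The stress of~$P_\varepsilon$ is $\omega_{uv}=\mu_{uv}/\varepsilon$, and $\omega_e=\mu_e$ on the other edges.

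Add together the entries of~$\mu(0)$ on the edges that are identified in~$K'$. This gives a stress~$\omega'$ of~$P'$, which is nonzero since $\delta\ne0$. Let $v,a,w_1,\ldots,w_k,b$ be the neighbours of~$u$ in cyclic order, and put
$$
f=\sum_{j=1}^k\omega'_{vw_j}(x_{w_j}-x_v).
$$
Collecting the terms with~$\eta$ in the relation, we get
$$
\mu_{uv}(0)\,d=f+\mu_{ua}(0)(x_a-x_v)+\mu_{ub}(0)(x_b-x_v).
$$

We claim that $\mu_{uv}(0)\ne0$. Otherwise $f$ lies in the span of $x_a-x_v$ and $x_b-x_v$. We use the classical passage from stresses to flexes. Assign a Killing field~$\xi_\sigma$ to each face~$\sigma$ of~$K'$ so that, for each oriented edge~$[pq]$, the fields on its left and on its right differ by
$$
z\mapsto\omega'_{pq}\,(x_q-x_p)\times(z-x_p).
$$
This is possible because these differences sum to zero around every vertex and the sphere is simply connected. The vectors $\dot x_w=\xi_\sigma(x_w)$, $w\in\sigma$, are well defined and form an infinitesimal flex of~$P'$. It is nontrivial, since a Killing field is determined by its values at three non-collinear points and $\omega'\ne0$.

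We may take $\xi=0$ on the face $[vaw_1]$. Then $\xi(z)=\pm f\times(z-x_v)$ on the face $[vw_kb]$. So $\dot x_a=0$ and
$$
\rho_{ab}(\dot x)=\pm\det(f,\,x_b-x_v,\,x_b-x_a)=0.
$$
The kernel of~$R_{K'}(P')$ is spanned by~$\dot x$ and the trivial flexes. Hence $\rho_{ab}$ is a linear combination of the rows. This contradicts Lemma~\ref{l_diag} for~$K'$ and proves the claim.

Finally, replace the coordinate~$h_u$ on~$\C^m$ by $\theta=h_u-h_v$. The stress form of~$P_\varepsilon$ is $\varepsilon^{-1}\mu_{uv}(\varepsilon)\theta^2$ plus a form holomorphic in~$\varepsilon$. For $\varepsilon=\theta=0$ the latter is the stress form of~$\omega'$, which has a nonzero minor of size $m-5$. Border this minor with the row and the column of~$\theta$. The resulting minor has a pole at $\varepsilon=0$. So the rank is at least $m-4$ for small $\varepsilon\ne0$.
\end{proof}

For a quadratic form~$q$ on~$\C^3$, denote by $l(q,P)\in\C^E$ the vector with coordinates $q(x_u-x_v)$. If $q=A^{T}A$, these are the squared edge lengths of the polyhedron~$AP$.

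\begin{lem}\label{l_rank2}
If no four vertices of~$P$ are coplanar, then $l(q,P)\in U$ for some form~$q$ of rank two.
\end{lem}

\begin{proof}
The edges of~$P$ are pairwise non-parallel. Project them to a plane so that they remain so. The values of a binary quadratic form on the projected edges are pairwise non-proportional linear functions of this form. Their square roots have different branch loci, and so are linearly independent over~$\C$. Hence no signed sum of them vanishes for a generic form.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_fold}]
By Lemma~\ref{l_rank2}, a generic linear image of a generic $P\in D$ has squared edge lengths in~$U$. This image again lies in~$D$. So the critical set~$D_U$ of~$\pi$ in~$X_U$ is nonempty, and it is an irreducible hypersurface. By Lemma~\ref{l_finite}, $\Delta=\pi(D_U)$ is an irreducible hypersurface too.

Let $\lambda$ be a generic point of~$\Delta$. Then every point $P\in D_U$ over~$\lambda$ is generic in~$D_U$. At such a point, $\pi|_{D_U}$ is an immersion and the Jacobian of~$\pi$ has a simple zero. So $\pi$ has the local form $(z_1,\ldots,z_E)\mapsto(z_1^2,z_2,\ldots,z_E)$. The image of~$d\pi$ is~$T_\lambda\Delta$, and its annihilator is spanned by the stress of~$P$.

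Therefore any two such points $P$ and~$P^*$ have a common stress. We now argue as in~\cite{Con05}. By Lemma~\ref{l_rank}, the kernel of the stress form is spanned by the constants and the coordinates of~$P$. Hence $x_v^*=Ax_v+\beta$ for some matrix~$A$ and vector~$\beta$. The form $A^TA-I$ vanishes on all edge vectors of~$P$, hence on the direction plane of every face. There are at least three different such planes, so $A^TA=I$.

Thus the critical points over~$\lambda$ are exactly $P$ and~$\iota P$. They are distinct, since $P$ is not planar. The monodromy transposes the two sheets that meet at~$P$, transposes their images under~$\iota$, and fixes all other sheets. So it is a reflection.
\end{proof}

\section{Proof of Lemma~\ref{l_pi1}}\label{s_pi1}

Let $Z(l)$ be the reduced homogeneous polynomial defining~$\Sigma$, and let $k$ be its degree. We use Zariski's theorem (see~\cite[Ch.~4]{Dim92}): \textit{if a line $L\subset\C^E$ meets~$\Sigma$ in exactly $k$ points, then $\pi_1(L\cap U)\to\pi_1(U)$ is surjective.} We shall find such a line among the squared edge lengths of the linear images of a single polyhedron.

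Consider the polynomial $\Phi(q,P)=Z(l(q,P))$, which is homogeneous of degree~$k$ in~$q$. The mapping $(q,P)\mapsto l(q,P)$ is a submersion wherever $\det q\ne0$ and $C_K(P)\ne0$. So a multiple irreducible factor of~$\Phi$ could only be $\det q$ or~$C_K$. By Lemma~\ref{l_rank2}, applied to a generic $P\in D$, neither of them divides~$\Phi$. Thus $\Phi\cdot\det q$ has no multiple factors.

Choose generic $P$, $q_0$, and~$q_1$, and put $q_t=q_0+tq_1$. Then $\Phi(q_t,P)$ has $k$ simple roots, $\det q_t$ has three simple roots, and these two polynomials have no common root. So Zariski's theorem applies to the line $L=\{l(q_t,P)\}$.

Let $\widetilde L$ be the double cover of $L\cap U$ given by $\tau^2=\det q_t$. To a point $(t,\tau)$ with $\tau\ne0$ assign the polyhedron~$AP$, where $A^TA=q_t$ and $\det A=\tau$. Its matrix~$\Gamma$ and the first two coordinates of each~$y_v$ are regular functions on $L\cap U$. The third coordinate of~$y_v$ equals
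$$
\tau\det(f_1,f_2,x_v-x_{v_1})/\det\Gamma,
$$
where $f_1$, $f_2$, and~$x_v$ refer to~$P$. Hence we obtain a morphism $\widetilde L\to X_U$ over~$U$.

Take a root of~$\det q_t$ for the base point of $L\cap U$. It has only one preimage in~$\widetilde L$. So every loop in $L\cap U$ lifts to a loop in~$\widetilde L$, and hence to a loop in~$X_U$. Since these loops generate~$\pi_1(U)$, the lemma follows. This completes the proof of Theorem~\ref{th_sphere}.\qed

\section{Connected sums and higher dimensions}

Now let $n\ge3$ and $K$ be arbitrary. For a facet~$\sigma$, let $k_\sigma\subset F_K$ be the field generated by its squared edge lengths. The coordinates of Section~\ref{s_scheme} exist in every dimension: one takes the $n-1$ edge vectors of~$\sigma$ at a vertex and their vector product. They show that $M_K$ is a purely transcendental extension of~$k_\sigma$, generated by the coordinates of the vectors~$y_v$, $v\notin\sigma$.

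\begin{lem}\label{l_two}
If $K$ is prime and is not a prime sphere, then $[M_K:F_K]=2$ and $M_K=F_K(V_K)$.
\end{lem}

\begin{proof}
Suppose that a set~$S$ of at most $n$ vertices separates the remaining vertices into nonempty sets $A_1$ and~$A_2$. Let $Z_i$ be the sum of the facets that have a vertex in~$A_i$. The cycle~$\partial Z_i$ is supported on~$S$, and it is nonzero by strong connectedness. Hence $|S|=n$ and $\partial Z_i=\pm\partial S$. So every ridge in~$\partial S$ lies in one facet of~$Z_1$ and in one facet of~$Z_2$. Adding the simplex~$S$ to each~$Z_i$ represents $K$ as a connected sum. (The summands are strongly connected, since a strong component not containing~$S$ would be a component of~$K$.)

Thus either $K$ is the boundary of a simplex, or its graph is $(n+1)$-connected. In the latter case the graph is not planar if $n=3$. Indeed, every triangle of a $4$-connected plane graph bounds a face, so $K$ would be a prime sphere.

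We now use two known results. The graph of a pseudomanifold is generically globally rigid in~$\R^n$ if it is $(n+1)$-connected and, for $n=3$, non-planar~\cite{CJT}. A graph that is generically globally rigid in~$\R^n$ is also generically globally rigid in~$\C^n$~\cite{GT14}. This means that the edge lengths of a generic complex polyhedron of type~$K$ determine it up to isometry. The same is obvious for a simplex. Hence $[M_K:F_K]=2$, and the nontrivial automorphism is mirror symmetry. It changes the sign of $V_K\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_general}]
Let $L_K$ be the normal closure of $M_K/F_K$. We prove the theorem by induction on the number of summands, together with the following assertion:
\begin{itemize}
\item[$(*)$] for every facet~$\sigma$, the field~$k_\sigma$ is algebraically closed in~$L_K$.
\end{itemize}

For prime~$K$ only $(*)$ needs a proof. In the situation of Lemma~\ref{l_two} it holds because $L_K=M_K$. Let $K$ be a prime sphere, and let $k'$ be the algebraic closure of~$k_\sigma$ in~$L_K$. It is preserved by the Galois group. Since $D$ is affinely invariant, the squared edge lengths of~$\sigma$ are algebraically independent on~$\Delta$. So any valuation of~$L_K$ over~$\Delta$ is trivial on~$k'$, and $k'$ embeds in its residue field. Hence the inertia group of this valuation fixes~$k'$ pointwise. By~\eqref{eq_G}, these inertia groups generate the Galois group. Therefore $k'\subset F_K$. Since $F_K$ is purely transcendental over~$k_\sigma$, we get $k'=k_\sigma$.

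Now let $K=K'\#K''$ along a facet~$\sigma$. The fields $M_{K'}$ and~$M_{K''}$ are algebraically independent over~$k_\sigma$ and generate~$M_K$. Also $F_K=F_{K'}F_{K''}$. By~$(*)$, the fields $L_{K'}$ and~$L_{K''}$ are regular extensions of~$k_\sigma$. Hence they are linearly disjoint over~$k_\sigma$, and each is algebraically closed in their compositum, see~\cite[Ch.~VIII, \S4]{Lang}. This compositum is~$L_K$. So $(*)$ holds for~$K$, and
$$
\Gal(L_K/F_K)=G(K')\times G(K'').
$$

Suppose that $(g',g'')$ fixes $V_K=V_{K'}+V_{K''}$. Then
$$
g'V_{K'}-V_{K'}=V_{K''}-g''V_{K''}\in L_{K'}\cap L_{K''}=k_\sigma.
$$
Since $g'$ has finite order, this element is zero. By induction, $(g',g'')$ fixes $M_{K'}$ and~$M_{K''}$. Hence $M_K=F_K(V_K)$.
\end{proof}

For $n\ge4$, the formula in Corollary~\ref{cor_rad} does not require strong connectedness, since the volume is the sum over the strong components. General integral cycles are not covered by this argument.

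\begin{quest}\label{q_cycles}
Let $n\ge4$. Is the volume of every cycle polyhedron in the sense of~\cite{Gai11} a sum of square roots of rational functions of its squared edge lengths?
\end{quest}

\section{Non-Euclidean spaces}

Let $K$ be a triangulated $2$-sphere. Consider collections of vectors $p_v\in\C^4$ with $(p_v,p_v)=1$. Let $M'_K$ be the field of their rational $\mathrm{SO}(4,\C)$-invariants, and let $F'_K$ be the subfield generated by the products $c_{uv}=(p_u,p_v)$, $[uv]\in K$.

\begin{lem}\label{l_curv}
The $c_{uv}$ are algebraically independent, and $M'_K$ is finite over~$F'_K$. If $K$ is not stacked, then the Galois group of the normal closure of $M'_K/F'_K$ is not solvable.
\end{lem}

\begin{proof}
Introduce a parameter~$\kappa$ into the system~\eqref{eq_sys}:
$$
B(y_v,y_v)=t_vs_v-\frac{\kappa}{4}s_v^2,\qquad
t_us_v+s_ut_v-2B(y_u,y_v)-\frac\kappa2s_us_v=l_{uv}t_ut_v.
$$
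Keep the coordinates $(t,y,s)$ of the base vertices unchanged, and replace the entries~$\Gamma_{ij}$ in the definition of~$B$ by $\Gamma_{ij}-\kappa s_{v_{i+1}}s_{v_{j+1}}/4$. Then the equations of the base face still hold. For $\kappa\ne0$ and $t_v=1$, the vectors $p_v=(\sqrt\kappa\,y_v,\,1-\kappa s_v/2)$ are unit vectors for the form $B\oplus1$, and $c_{uv}=1-\kappa l_{uv}/2$. This identifies the finite solutions with the collections of unit vectors having these products, up to~$\mathrm{SO}(4,\C)$.

A convex polyhedron gives a nondegenerate solution for $\kappa=0$, which persists for small~$\kappa$ and nearby~$l$. This proves the first assertion.

Let $K$ be a prime sphere. For $\kappa=0$ and $l\in U\setminus\Delta$, the projective system has exactly $2r$ solutions, and by Section~\ref{s_inf} all of them are finite and nondegenerate. By properness and the implicit function theorem, the solutions form a $2r$-sheeted covering of a neighbourhood of $\{0\}\times(U\setminus\Delta)$. Take finitely many loops generating~$G$. They have the same monodromy for small $\kappa\ne0$. So the Galois group contains~$W(D_r)$.

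A sphere that is not stacked has a prime sphere~$K_0$ among its summands. We have $M'_{K_0}\subset M'_K$, and $F'_K$ is purely transcendental over~$F'_{K_0}$. So the group for~$K$ maps onto the group for~$K_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_nonE}]
We use the vector models of $S^3$ and~$\Lambda^3$. Let $p_v$ be the vertices in case~(i) and the outer normals to the faces in case~(ii). Choose the sign of the scalar product so that $(p_v,p_v)=1$. For an edge~$e$, let $z_e$ be the given quantity, and let $w_e$ be the other of its length and its dihedral angle. Then $c_e$ equals $\pm\cos z_e$ or $\cosh z_e$. Convex polyhedra are Zariski dense among all collections of unit vectors. So, by Lemma~\ref{l_curv}, the~$z_e$ are local coordinates near a generic one, and we may regard $M'_K$ as a field of germs of functions of~$z$. Schl\"afli's formula reads
\begin{equation}\label{eq_Sch}
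dV=\pm\frac12\sum_ez_e\,dw_e\quad\text{in case (i)},\qquad dV=\pm\frac12\sum_ew_e\,dz_e\quad\text{in case (ii)}.
\end{equation}

Put $\zeta_e=\exp w_e$ if $w_e$ is a hyperbolic length, and $\zeta_e=\exp iw_e$ otherwise. Define $\chi_e$ from~$z_e$ in the same way. Let $[uva]$ and~$[uvb]$ be the faces of~$K$ at $e=[uv]$, and let a bar denote the projection to the orthogonal complement of $p_u$ and~$p_v$. Then
\begin{equation}\label{eq_zeta}
\frac{(\zeta_e+\zeta_e^{-1})^2}{4}=\frac{(\bar p_a,\bar p_b)^2}{(\bar p_a,\bar p_a)(\bar p_b,\bar p_b)}.
\end{equation}
The denominator and the difference $(p_a,p_b)-(\bar p_a,\bar p_b)$ belong to~$F'_K$. Note also that a unit vector is found from its products with three known vectors by taking one square root.

If $K$ is stacked, we find the vectors~$p_v$ one after another by square roots. By~\eqref{eq_zeta}, the~$w_e$ are elementary functions of~$z$. By~\eqref{eq_Sch}, $V$ is representable by quadratures.

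Now suppose that $K$ is not stacked. Let $L$ be the normal closure of~$M'_K(\zeta)$ over~$F'_K$, and let $N$ be the last term of the derived series of $\Gal(L/F'_K)$. This subgroup is perfect and normal, and it is nontrivial by Lemma~\ref{l_curv}. Passing from face to face by means of~\eqref{eq_zeta}, we see that $M'_K$ lies in a tower of quadratic extensions of~$F'_K(\zeta)$. If $N$ fixed all~$\zeta_e$, it would therefore fix~$M'_K(\zeta)$ and, being normal, the whole of~$L$. So $N$ moves some~$\zeta_e$.

Assume that $V$ lies in the last field~$\CF$ of a tower as in Definition~\ref{def_quad}. We may start the tower from $\C(z,\chi)$, which is obtained from~$F'_K$ by quadratic and purely transcendental extensions. Each further step $\CF_j\subset\CF_j(y)$ is purely transcendental or cyclic. Indeed, if $y$ is algebraic of degree~$k$, then either $ky-\mathrm{Tr}\,y$ or $y^k/\mathrm{Norm}\,y$ has zero differential, and so is a constant. At every step the Galois group of the compositum with~$L$ is replaced by a normal subgroup with cyclic quotient. Hence $N\subset\Gal(L\CF/\CF)$. The elements of the latter group commute with the partial derivatives.

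We claim that $N$ fixes the partial derivatives of every~$w_e$. In case~(ii) we have $w_e\in\CF$ by~\eqref{eq_Sch}. In case~(i) the group~$N$ fixes the sums $\sum_ez_e\,\partial w_e/\partial z_{e'}$. The derivatives $\partial w_e/\partial z_{e'}$ are algebraic over~$\C(\chi)$, while the~$z_e$ are linearly independent over the algebraic closure of this field. So $N$ fixes each of these derivatives.

It follows that $g\zeta_e/\zeta_e$ is a constant for every $g\in N$. These constants form a character of the perfect group~$N$, so they equal~$1$. Thus $N$ fixes all~$\zeta_e$, a contradiction.
\end{proof}

\end{document}
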